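\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}

\begin{document}

\title{Global wellposedness of NLS in $H^1(\R)+H^1(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the defocusing nonlinear Schr\"odinger equation (NLS) with nonlinearity $|u|^{p-1}u$ is globally wellposed in $H^1(\R)+H^1(\T)$ for every real $p\ge 2$. The energy of the decaying part grows at most exponentially, with constants determined by the periodic part. The theorem of Klaus and Kunstmann required a periodic part in $H^{3/2+}(\T)$ for $p=3$ and in $H^{5/2+}(\T)$ for $p>3$. Our regularity assumption is optimal: for every $p>3/2$, global wellposedness in $H^1(\R)+H^s(\T)$ holds if and only if $s\ge\max(1,\frac1{p-1})$.
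\end{abstract}

\section{Introduction}

This paper is about the long time behavior of the defocusing equation
\begin{equation}\label{eq:NLS}
 iu_t+u_{xx}=F(u):=|u|^{p-1}u,\qquad u(0)=v_0+w_0\in H^1(\R)+H^s(\T),
\end{equation}
where $\T=\R/\Z$. Such data model a periodic optical signal which has been altered in a localized region \cite{teeth}. The solution splits as $u=v+w$. The periodic part evolves on its own,
\begin{equation}\label{eq:NLSw}
 iw_t+w_{xx}=F(w),\qquad w(0)=w_0\in H^s(\T),
\end{equation}
and acts as a background for the decaying part,
\begin{equation}\label{eq:NLSv}
 iv_t+v_{xx}=F(v+w)-F(w),\qquad v(0)=v_0\in H^1(\R).
\end{equation}
As in \cite{KK}, wellposedness in $H^1(\R)+H^s(\T)$ refers to \eqref{eq:NLSv}. We ask for a unique solution $v$ which is continuous with values in $H^1(\R)$ and depends continuously on $(v_0,w_0)$. The background is an infinite reservoir of mass and energy, and the question is how fast $v$ can draw on it.

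Chaichenets, Hundertmark, Kunstmann and Pattakos developed the local theory in such sum spaces, and obtained global solutions in $L^2(\R)+H^1(\T)$ for $p=2$ \cite{teeth,qNLS}. Klaus and Kunstmann \cite{KK} constructed local solutions of \eqref{eq:NLSv} for $p\ge2$ and $s\ge1$. They proved that these are global if $p=3$ and $s>3/2$, or if $p>3$ and $s>5/2$. More is now known for the cubic equation through its complete integrability. Kotani, Wang, Xu and Zhang \cite{KWXZ} constructed a global flow on $M^5_{\infty,1}(\R)+H^1(\R)$, and Klaus \cite{Klaus} proved global wellposedness in the modulation space $M_{\infty,1}(\R)$. That space contains $H^1(\R)+H^1(\T)$, so global existence for $p=3$, $s=1$ can be deduced from his theorem. These methods do not apply to other powers.

We show that all the local solutions of \cite{KK} are global. Let
\[
 \E(v)=\int_\R |v|^2+|v_x|^2+|v|^{p+1}\,dx,\qquad s_p=\max\Big(1,\frac1{p-1}\Big).
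\]
Our main result, Theorem \ref{thm:main}, gives for every real $p\ge2$ and all $v_0\in H^1(\R)$, $w_0\in H^1(\T)$ the bound
\begin{equation}\label{eq:main}
 \E(v(t))\le Ce^{C|t|}\,\E(v_0),\qquad C=C(p,\|w_0\|_{H^1(\T)}).
\end{equation}
The constant does not depend on the size of $v_0$. The theorem also gives global wellposedness for $3/2<p<2$ and $s\ge s_p$. Conversely, by Theorem \ref{thm:ill} even local wellposedness fails if $p>1$ and $s<s_p$. So \eqref{eq:NLS} is globally wellposed in $H^1(\R)+H^1(\T)$ exactly for $p\ge2$, and $s_p$ is the exact threshold for all $p>3/2$. We do not settle the case $1<p\le 3/2$, $s\ge s_p$.

Following \cite{KK}, which builds on \cite{DSS}, we differentiate a time-dependent Hamiltonian. There is one bad term, $\int f_x\cdot iw_x\,dx$, where $f$ is the part of $F(u)$ that comes from large values of $u$. We estimate it only after integration over a short time interval. We cover the region where the average energy density of $v$ exceeds a large number $L$ by intervals of total length $O(\E/L)$, in such a way that an interval of length $R$ carries energy $O(LR)$. On such an interval, the frequencies of $w$ below $R$ essentially contribute a total time derivative, whose integral is $O(L^{1/2}R)$. These contributions add up to $O(L^{-1/2}\E)$. On the other hand, energy of size $R$ allows strongly nonlinear behavior only up to the frequency $R^{(p-1)/(p+3)}$, which is smaller than $R$ for every $p$. Waves of frequency above $R$ should therefore cross the large part of the solution quickly. We prove this by pairing the energy density of the low frequencies with the momentum density of the high frequencies.

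The pairing is an interaction Morawetz argument \cite{CKSTT,PV}, in the density-flux or div-curl form of \cite{IT,WZ}. Frequency-truncated energies come from the $I$-method (see \cite{CKSTT}), and the recursion over frequencies is modeled on Dodson's long-time Strichartz estimates \cite{Dodson}. A local energy identity is also used to prove long-time bilinear estimates in the work of Su and Zhao \cite{SZ} on decaying solutions in three dimensions.

Sections \ref{sec:per} and \ref{sec:loc} extend the periodic and the local theory to $p>3/2$. Section \ref{sec:high} contains the high frequency estimate, Section \ref{sec:glob} the main theorem, and Section \ref{sec:ill} its optimality.

\subsubsection*{Notation}
We identify $\mathbb C$ with $\R^2$ and write $a\cdot b=\real(a\bar b)$. Then $F=\nabla G$ for $G(z)=|z|^{p+1}/(p+1)$, and $F'(z)$ is symmetric. We put $\gamma=(p-1)/2$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\|f\|_{H^1_\ul}=\sup_k\|f\|_{H^1(k,k+1)}$, and define $L^2_\ul$ in the same way. Fix an even $\varphi\in C_c^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. For dyadic $N$ and $D=-i\partial_x$ let
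\[
 P_N=\varphi(D/N),\qquad Q_N=1-P_N,\qquad \Delta_N=P_N-P_{N/2}.
\]
By time reversal it suffices to consider $t\ge0$.

\section{Global periodic solutions}\label{sec:per}

For $p\ge2$ the periodic theory that we need is in \cite{KK}. For $p<2$ the function $F'$ is not Lipschitz at zero, and we use the following lemma. Estimates of this kind for powers of Sobolev functions are classical, see \cite{LV,Kateb}.

\begin{lemma}\label{lem:root}
Let $3/2<p<2$ and $s=s_p$. For $f\in H^s(\T)$,
\[
 \int_{\{f\ne0\}}|f|^{2p-4}|f_x|^2\,dx\lesssim\|f\|_{H^s}^{2p-2},\qquad
 \|F(f)\|_{H^s}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=p-1=1/s$ and normalize $\|f\|_{H^s}=1$. Since $1<s<2$, the numbers
\[
 c_N=N^{s-2}\|P_Nf_{xx}\|_{L^2}+N^{s-1}\|Q_Nf_x\|_{L^2},\qquad N\ge1,
\]
satisfy $\sum c_N^2\lesssim1$. For $0<\varepsilon\le1$ put $[z]=(\varepsilon^2+|z|^2)^{1/2}$ and $\Psi(z)=[z]^{2\alpha-2}z$. Then $\Psi'(z)\xi\cdot\xi\ge(2\alpha-1)[z]^{2\alpha-2}|\xi|^2$, and $2\alpha-1>0$.

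Decompose $\Psi=\sum_h\Psi_h$ smoothly into pieces supported where $[z]\sim h$, $h$ dyadic. Let $E_h$ be the set where $f$ lies in the support of $\Psi_h$. These sets have bounded overlap, and only $h\lesssim1$ occurs. Choose $N=N(h)\ge1$ with $N\sim h^{-\alpha}$. We split $f_x=P_Nf_x+Q_Nf_x$ and integrate by parts in the first summand:
\begin{align*}
 \Big|\int\Psi_h(f)_x\cdot f_x\Big|
 &\lesssim h^{2\alpha-1}|E_h|^{1/2}\|P_Nf_{xx}\|_{L^2}+h^{2\alpha-2}\|f_x\|_{L^2(E_h)}\|Q_Nf_x\|_{L^2}\\
 &\lesssim c_N\big(|E_h|^{1/2}+\|[f]^{\alpha-1}f_x\|_{L^2(E_h)}\big).
\end{align*}
Summing over $h$, we get $X^2\lesssim1+X$ for $X=\|[f]^{\alpha-1}f_x\|_{L^2}<\infty$. The first estimate follows as $\varepsilon\to0$.

For smooth $g$, an integration by parts in $\int\Psi(g)_x\cdot g_x|g_x|^2$ gives $\int[g]^{2\alpha-2}|g_x|^4\lesssim\int[g]^{2\alpha-1}|g_x|^2|g_{xx}|$. By Cauchy--Schwarz the left-hand side is $\lesssim\int[g]^{2\alpha}|g_{xx}|^2$. Thus $\|([g]^\alpha g)_{xx}\|_{L^2}\lesssim\|[g]^\alpha g_{xx}\|_{L^2}$, and in the limit $\|F(g)_{xx}\|_{L^2}\lesssim\|g\|_{L^\infty}^\alpha\|g_{xx}\|_{L^2}$. With $g=P_Nf$ we obtain
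\[
 N^s\|Q_NF(f)\|_{L^2}\lesssim N^s\|F(f)-F(g)\|_{L^2}+N^{s-2}\|F(g)_{xx}\|_{L^2}\lesssim\|f\|_{L^\infty}^\alpha c_N,
\]
which implies the second estimate.
\end{proof}

\begin{theorem}\label{thm:per}
Let $p>3/2$ and $w_0\in H^{s_p}(\T)$. Then \eqref{eq:NLSw} has a unique solution $w\in C(\R,H^{s_p}(\T))$, and with $C=C(p,\|w_0\|_{H^1})$,
\[
 \|w(t)\|_{H^1}\le C,\qquad\|w(t)\|_{H^{s_p}}\le e^{C|t|}\|w_0\|_{H^{s_p}}.
\]
The map $w_0\mapsto w$ is continuous from $H^{s_p}(\T)$ to $C([0,T],H^1(\T))$ for every $T$.
\end{theorem}

\begin{proof}
For $p\ge2$ see \cite[Section 2]{KK}. For $p<2$ we use Kato's argument \cite{Kato}. By Lemma \ref{lem:root}, for small $T$ the Duhamel map preserves a ball of $L^\infty([0,T],H^{s_p})$ and is a contraction in the metric of $L^\infty([0,T],L^2)$. The fixed point is continuous in $H^{s_p}$ by Duhamel's formula. Conservation of mass and energy gives the first bound. Lemma \ref{lem:root} and Gronwall's lemma give the second, and hence global existence. Bounded solutions depend Lipschitz continuously on their data in $L^2$. This gives uniqueness and, by interpolation, the last claim.
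\end{proof}

\section{Local solutions on the line}\label{sec:loc}

For $p\ge2$ the existence part of the next theorem is in \cite[Section 3]{KK}.

\begin{theorem}\label{thm:loc}
Let $p>3/2$, $v_0\in H^1(\R)$ and $w_0\in H^{s_p}(\T)$. Then \eqref{eq:NLSv} has a unique maximal solution $v\in C([0,T^*),H^1(\R))$, and $\|v(t)\|_{H^1}$ is unbounded if $T^*<\infty$.

If $T<T^*$, if $(v_0^n,w_0^n)\to(v_0,w_0)$ in $H^1(\R)\times H^{s_p}(\T)$, and if the solutions $v^n$ are bounded in $C([0,T],H^1(\R))$, then $v^n\to v$ in this space.
\end{theorem}

\begin{proof}
Let $\Phi(v,w)=F(v+w)-F(w)$. Then $\Phi_x=F'(v+w)v_x+\Xi(v,w)$, where
\[
 \Xi(v,w)=(F'(v+w)-F'(w))w_x,\qquad|\Xi|\lesssim(|v|+|w|)^{p-2}|v||w_x|.
\]
For $p<2$ we use Lemma \ref{lem:root} and the fact that $w_x=0$ almost everywhere on $\{w=0\}$. In all cases, on bounded subsets of $H^1(\R)\times H^{s_p}(\T)$,
\begin{equation}\label{eq:cell}
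 \|\Xi(v,w)\|_{L^2(k,k+1)}\lesssim\|v\|_{L^\infty(k,k+1)},\qquad
 \sum_k\|v\|^2_{L^\infty(k,k+1)}\lesssim\|v\|_{L^2}\|v\|_{H^1}.
\end{equation}
So on such sets $\|\Phi\|_{H^1}\lesssim\|v\|_{H^1}$, and $\Phi$ is Lipschitz in $v$ for the $L^2$ norm. Kato's argument gives a unique solution, on a time interval determined by bounds for $\|v_0\|_{H^1}$ and $\|w_0\|_{H^{s_p}}$. This proves the first part.

For the second part, $\Phi(v,w^n)\to\Phi(v,w)$ in $L^1_tL^2_x$ by dominated convergence. Hence $v^n\to v$ in $C([0,T],L^2)$ by Gronwall's lemma, and so uniformly. For each $t$ we then have $\Xi(v^n,w^n)\to\Xi(v,w)$ in $L^2$ of every unit interval. The convergence holds in $L^2(\R)$, since \eqref{eq:cell} controls the tails uniformly in $n$. Therefore
\[
 \int_0^t\|\Phi(v^n,w^n)-\Phi(v,w)\|_{H^1}\,dt'\le C\int_0^t\|v^n-v\|_{H^1}\,dt'+o(1),
\]
and Gronwall's lemma applies again.
\end{proof}

\section{High frequencies under a local energy bound}\label{sec:high}

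In this section $p\ge2$ and $e=|u_x|^2+|u|^{p+1}$. Periodicity plays no role here.

\begin{proposition}\label{prop:high}
For $L\ge1$ there are $T_L\in(0,1]$, $C_L>0$ and a dyadic $K_L\ge1$, depending only on $p$ and $L$, with the following property. Let $0<T\le T_L$, let $R_0\ge1$ be dyadic, and let $u\in C([0,T],H^1_\ul)$ be a solution of $iu_t+u_{xx}=F(u)$ with
\begin{equation}\label{eq:hyp}
 \int_{-R}^Re(0,x)\,dx+\frac1T\int_0^T\!\!\int_{-R}^Re\,dx\,dt\le LR\qquad\text{for all }R\ge R_0.
\end{equation}
Then the following holds with $R=R_0$.
\begin{itemize}
\item[(i)] $\|u(t)\|_{L^{2p}(-R,R)}\le C_LR$ for $0\le t\le T$.
\item[(ii)] Let $\zeta,h_1\in C([0,T],H^1(\R))$ and $h_2\in C([0,T],L^2(\R))$ be supported in $|x|\le R/2$. Suppose that $i\zeta_t+\zeta_{xx}=h_1+h_2$ and $\|\zeta\|_{H^1}+\|h_1\|_{H^1}+R\|h_2\|_{L^2}\le R^{1/2}$ at all times. Then
\[
 \Big|\int_0^T\!\!\int F(u)_x\cdot iQ_{K_LR}\,\zeta_x\,dx\,dt\Big|\le C_LT^{\frac1{p+1}}R.
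\]
\end{itemize}
\end{proposition}

The hypothesis bounds the local energy at positive times only on average. This matters in the application, since a fast wave packet visits many intervals.

We begin with weights. Write $\|f\|_\vartheta^2=\int\vartheta|f|^2\,dx$. A positive function $\vartheta$ is called \emph{$N$-moderate} if $\vartheta(x')\le C\langle N(x-x')\rangle^C\vartheta(x)$. This property is preserved by sums, products and real powers, and by replacing $N$ with any $N'\gtrsim N$.

\begin{lemma}\label{lem:weight}
Let $\vartheta$ be $N$-moderate. Then $P_N$ and $Q_N$ are bounded for $\|\cdot\|_\vartheta$, and
\begin{gather*}
 N\|Q_Nf\|_\vartheta\lesssim\|Q_Nf_x\|_\vartheta,\qquad
 \|P_Nf_x\|_\vartheta\lesssim N\|P_Nf\|_\vartheta,\qquad
 \|\Delta_Nf_x\|_\vartheta\sim N\|\Delta_Nf\|_\vartheta,\\
 \|f\|_\vartheta^2\sim\|P_Nf\|_\vartheta^2+\sum_{N'>N}\|\Delta_{N'}f\|_\vartheta^2,\\
 \|\vartheta\,\partial_x^jP_Nf\|_{L^{q_2}}\lesssim_j N^{j+\frac1{q_1}-\frac1{q_2}}\|\vartheta f\|_{L^{q_1}}\qquad(1\le q_1\le q_2\le\infty).
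\end{gather*}
The constants depend on $\vartheta$ only through the constant in the definition.
\end{lemma}

\begin{proof}
Rescale to $N=1$. The last line, Bernstein's inequality, follows from Young's inequality. The other claims follow once we know that $a(D)$ is bounded for $\|\cdot\|_\vartheta$ whenever the symbol $a$ is bounded together with all its derivatives. Here $a$ may take values in the operators between two Hilbert spaces, in our case $\mathbb C$ or $\ell^2$. For the weights $\langle x-x'\rangle^{2k}$, $k\in\mathbb N$, this holds by Plancherel's theorem and Leibniz' rule, uniformly in $x'$. It holds for $\langle x-x'\rangle^{-2k}$ by duality. Finally $\vartheta(x)\sim\int\vartheta(x')\langle x-x'\rangle^{-2k}dx'$ for large $k$.
\end{proof}

We use this lemma freely. From now on $R\ge R_0$ and $M,N,N'\ge1$ are dyadic, and
\[
 \omega=\langle x/R\rangle^{-4p},\qquad\lambda=R^{\frac{p-1}{p+3}},\qquad S(N,R)=R\,(R/N)^\gamma.
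\]
Let $\kappa$ be the convolution of $\langle x\rangle^{-m}$ with a nonzero, nonnegative, even Schwartz function with spectrum in $[-\frac12,\frac12]$. Then $\kappa\sim\langle x\rangle^{-m}$ and $|\kappa'|+|\kappa''|\lesssim\kappa$. Put $\kappa_M(x)=M\kappa(Mx)$. We take $m=m(p)\ge4p^2$ so large that $\kappa_M*\vartheta\sim\vartheta$ for the powers $\vartheta$ of $\omega$, $A_M$ and $B_M$ which occur below.

The proof of Proposition \ref{prop:high} is a continuity argument for
\[
 \cN(t)=\sup_{R\ge R_0}\frac1R\int_{-R}^R|u|^{p+1}+\sum_{N\ge2}N\min(N,R)|\Delta_Nu|^2\,dx.
\]
Since $R^{-1}\sum_{N\ge2}N^2\|\Delta_Nf\|^2_\omega\le CR^{-1}\|f_x\|_\omega^2\le C\|f\|^2_{H^1_\ul}$, the function $\cN$ is continuous, and $\cN(0)\le CL$ by \eqref{eq:hyp}. Assume that $T\le1$, $\Lambda\ge L$ and
\begin{equation}\label{eq:boot}
 \cN\le\Lambda\quad\text{on }I=[0,T']\subset[0,T].
\end{equation}
\emph{In the rest of this section, constants implicit in $\lesssim$ may depend on $p$ and $\Lambda$.} Summing over the intervals $[-2^kR,2^kR]$, we get from \eqref{eq:boot} and \eqref{eq:hyp}
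\begin{equation}\label{eq:basic}
 \int\omega|u|^{p+1}+\sum_{N\ge2}N\min(N,R)\|\Delta_Nu\|_\omega^2\lesssim R,\qquad
 \int_I\!\int\omega^{1/2}(1+e)\lesssim TR.
\end{equation}
We measure the size of the nonlinear potential at frequency $N$ by $W_N$, where
\[
 r=(R_0^2+x^2)^{1/2},\qquad A_N=(1+r/N)^{1/2},\qquad B_N=A_N+|P_Nu|,\qquad W_N=B_N^{p-1}.
\]
The function $A_N$ is $1$-moderate and satisfies $|\partial_x^jA_N|\lesssim_j1$ for $j\ge1$. If $N'\le N$, then $A_N\le A_{N'}\le(N/N')^{1/2}A_N$.

\begin{lemma}\label{lem:point}
The following holds at every $t\in I$.
\begin{itemize}
\item[(a)] We have $|P_1u|\lesssim A_1$, $|\partial_x^j\Delta_Nu|\lesssim_j N^jA_N$ for $N\ge2$, $j\ge0$, and $|\partial_x^jP_Nu|\lesssim_j N^jA_N$ for $j\ge1$. The function $B_N$ is $N$-moderate, $B_{2N}\sim B_N$, and $B_{N'}\lesssim(N/N')^{1/2}B_N$ for $N'\le N$.
\item[(b)] If $N\ge\lambda$, then $\omega W_N\lesssim N^2$. If $N\lesssim\lambda$, then $W_N\lesssim(R/N)^\gamma$ on $[-R,R]$.
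\item[(c)] If $N\ge2$, $2\le q\le2p$ and $\vartheta$ is $N$-moderate, then
\[
 \kappa_N*|Q_Nu|^q\lesssim A_N^q,\qquad\int\vartheta|Q_Nu|^q\lesssim N^{-2}\int\vartheta A_N^{q-2}|Q_Nu_x|^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and Bernstein's inequality, $\omega|P_Nu|^{p+1}\lesssim NR$ and
\begin{equation}\label{eq:Lq}
 \|\omega^{1/2}\Delta_Nu\|_{L^q}\lesssim N^{-1/q}(1+R/N)^{1/2}\qquad(N\ge2,\ 2\le q\le\infty).
\end{equation}
Given $x$, we may choose $R$ with $|x|\le R\sim r(x)$. This shows $|P_Nu|\lesssim(Nr)^{1/(p+1)}$ and $|\Delta_Nu|\lesssim A_N$. The bounds on derivatives follow from Bernstein's inequality and from $\sum_{N'\le N}N'^jA_{N'}\lesssim N^jA_N$ for $j\ge1$. The case $j=1$ gives $B_N(x')\lesssim\langle N(x-x')\rangle^{3/2}B_N(x)$. The rest of (a) follows from $|P_Nu-P_{N'}u|\lesssim\sum_{N'<N''\le N}A_{N''}$.

For (b) we use $W_N\lesssim1+(r/N)^\gamma+(Nr)^{\frac{p-1}{p+1}}$ and $r\le R\langle x/R\rangle$. The inequalities $(R/N)^\gamma\le(NR)^{\frac{p-1}{p+1}}\le N^2$ hold for $N\ge\lambda$ and are reversed for $N\le\lambda$.

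For the first part of (c) take again $|x|\le R\sim r(x)$. Then $\kappa_N(x-\cdot)\lesssim N\omega^{q/2}$, and we sum \eqref{eq:Lq} over the frequencies above $N$. For the second part write $z=Q_Nu=\sum_{N'\ge N}\Delta_{N'}z$. Since $|\Delta_{N'}z|\lesssim A_N$, we have $\int\vartheta|\Delta_{N'}z|^q\lesssim N'^{-2}\int\vartheta A_N^{q-2}|z_x|^2$. Now take $q$-th roots and sum.
\end{proof}

Our aim is to show that the number
\[
 y=\sup_{R\ge R_0}\ \sup_{1\le N\le R}\ \frac1{S(N,R)}\int_I\!\int_{-R}^RW_N|Q_Nu_x|^2\,dx\,dt
\]
is small. It is finite because $u\in C(I,H^1_\ul)$. We first check that it also controls the high frequencies of the nonlinearity. For $N\ge8$ let
\[
 Z_N=\|Q_{N/8}u_x\|^2_{\omega W_N}+\|Q_{N/8}F(P_Nu)_x\|^2_{\omega/W_N}+N^2\|Q_{N/8}F(u)\|^2_{\omega/W_N}.
\]
Since $Q_{N'}=Q_{N'}Q_{N/8}$ for $N'\ge N/4$, the same expressions with such $Q_{N'}$ in place of $Q_{N/8}$ are $\lesssim Z_N$.

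\begin{lemma}\label{lem:tame}
If $8\le N\lesssim R$, then $\int_IZ_N\,dt\lesssim(T+y)S(N,R)$.
\end{lemma}

\begin{proof}
Summation over the intervals $[-2^kR,2^kR]$ and \eqref{eq:basic} give, for $N'\le N$,
\begin{equation}\label{eq:yT}
 \int_I\|Q_{N'}u_x\|^2_{\omega W_{N'}}dt\lesssim yS(N',R),\qquad\int_I\!\int\omega A_N^{p-1}(1+|u_x|^2)\lesssim TS(N,R).
\end{equation}
This bounds the first term of $Z_N$. With $z=Q_Nu$ we have $|F(u)-F(P_Nu)|\lesssim W_N|z|+|z|^p$, so Lemma \ref{lem:point}(c) yields $N\|F(u)-F(P_Nu)\|_{\omega/W_N}\lesssim\|z_x\|_{\omega W_N}$. Hence the third term is bounded by the first two.

For the second term we remove the singularity of $F$ at zero. Let
\[
 F_\flat(A,\xi)=\varphi(|\xi|/A)F(\xi),\qquad F_\sharp(A,\xi)=F(\xi)-F_\flat(A,\xi).
\]
We have $|\partial_xF_\flat(A_N,P_Nu)|\lesssim A_N^{p-1}(1+|P_Nu_x|)$. As $W_N\ge A_N^{p-1}$, this part is covered by the second bound in \eqref{eq:yT}. The function $F_\sharp$ is smooth for $A>0$, and its derivatives of order $l$ in $(A,\xi)$ are $O((A+|\xi|)^{p-l})$. We use the telescoping sum of paradifferential calculus,
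\begin{gather*}
 F_\sharp(A_N,P_Nu)=F_\sharp(A_N,P_2u)+\sum_{4\le N'\le N}a_{N'}\Delta_{N'}u,\\
 a_{N'}=\int_0^1\partial_\xi F_\sharp(A_N,P_{N'/2}u+\theta\Delta_{N'}u)\,d\theta.
\end{gather*}
By the chain rule and Lemma \ref{lem:point}(a),
\[
 |\partial_x^la_{N'}|\lesssim W_{N'}(N'A_{N'}/A_N)^l\lesssim W_{N'}(NN')^{l/2}.
\]
Fix an integer $j>p+1$. Using $W_{N'}\lesssim(N/N')^\gamma W_N$ and $\Delta_{N'}=\Delta_{N'}Q_{N'/4}$, we get
\begin{align*}
 \|Q_{N/8}(a_{N'}\Delta_{N'}u)_x\|_{\omega/W_N}&\lesssim N^{1-j}\|\partial_x^j(a_{N'}\Delta_{N'}u)\|_{\omega/W_N}\\
 &\lesssim(N'/N)^{\frac j2-1-\frac\gamma2}\|Q_{N'/4}u_x\|_{\omega W_{N'/4}}.
\end{align*}
By \eqref{eq:yT}, the $L^2(I)$ norm of this is $\lesssim(N'/N)^{\frac j2-1-\gamma}(yS(N,R))^{1/2}$. The exponent is positive, so we can sum over $N'$. In the same way,
\[
 N^{1-j}|\partial_x^jF_\sharp(A_N,P_2u)|\lesssim N^{\frac{1-j}2}W_2\Big(1+\sum_{l=1}^j|\partial_x^lP_2u|\Big).
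\]
Since $W_2\lesssim N^\gamma A_N^{p-1}$, this last piece is covered by the second bound in \eqref{eq:yT}.
\end{proof}

The next lemma is a balance law for the energy of the low frequencies. The correction term $F(U)\cdot z$ makes its source quadratic in high frequency quantities.

\begin{lemma}\label{lem:energy}
Let $8\lambda\le M\le8R$, $U=P_Mu$, $z=Q_Mu$, and
\begin{gather*}
 \rho=\kappa_M*\big(\tfrac12|U_x|^2+G(U)+F(U)\cdot z\big),\qquad\cJ=-\kappa_M*(U_x\cdot U_t),\\
 \rho_+=\kappa_M*|U_x|^2+B_M^{p+1}.
\end{gather*}
There are $c,C>0$, depending on $p$ and $\Lambda$, such that for $t\in I$
\begin{equation}\label{eq:rho}
 \rho\ge c\rho_+-CA_M^{p+1},\qquad|\cJ|\le CM\omega^{-1/2}\rho_+,\qquad\int\omega|\rho|\,dx\le CR.
\end{equation}
If $\chi=\chi(x)$ satisfies $|\chi|+R|\chi'|\lesssim\omega^2$, then
\begin{equation}\label{eq:source}
 \|(\chi\rho)_t+(\chi\cJ)_x\|_{L^1(I\times\R)}\lesssim(T+y)S(M,R).
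\end{equation}
\end{lemma}

\begin{proof}
We omit the index $M$ on $A$, $B$, $W$ and $Z$. Young's inequality gives
\begin{equation}\label{eq:young}
 |F(U)\cdot z|\le\tfrac12G(U)+C(p)|z|^{p+1}.
\end{equation}
Together with Lemma \ref{lem:point}(c) and $\kappa_M*B^{p+1}\sim B^{p+1}$, this proves the first bound in \eqref{eq:rho}. The third follows from \eqref{eq:basic}. Next, $U_t=iU_{xx}-iP_MF(u)$ and $|P_MF(u)|\lesssim\kappa_M*(|U|^p+|z|^p)\lesssim B^p$. By Lemma \ref{lem:point}(a) and (b), and Lemma \ref{lem:weight} with the weight $\kappa_M(x-\cdot)$,
\[
 |U_t|\lesssim M^2\omega^{-1}B,\qquad\kappa_M*|U_t|^2\lesssim M^2\kappa_M*|U_x|^2+B^{2p}\lesssim M^2\omega^{-1}\rho_+.
\]
The bound on $\cJ$ follows by Cauchy--Schwarz. Since $\int\omega\rho_+\lesssim R(R/M)^{\gamma+1}$, it implies $\|\chi'\cJ\|_{L^1(I\times\R)}\lesssim TS(M,R)$.

It remains to estimate $\chi(\rho_t+\cJ_x)$. From $U_t\cdot(P_MF(u)-U_{xx})=U_t\cdot iU_t=0$ and the symmetry of $F'$ we obtain
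\[
 \rho_t+\cJ_x=\kappa_M*\big(\sigma+U_t\cdot Q_MF(u)+F(U)\cdot z_t\big),\qquad\sigma=U_t\cdot\big(F(U)+F'(U)z-F(u)\big).
\]
Here $z_t=iz_{xx}-iQ_MF(u)$ is locally in $H^{-1}$ and $F(U)$ is locally in $H^1$, so all products are defined. The factors $Q_MF(u)$ and $z_t$ have spectrum in $|\xi|\ge M$, while $\kappa_M$ has spectrum in $|\xi|\le M/2$. We may therefore apply $Q_{M/8}$ to the other factor in both products. With $\tilde F=Q_{M/8}F(U)$ this gives
\[
 \rho_t+\cJ_x=\kappa_M*\big(\sigma+Q_{M/8}U_t\cdot Q_MF(u)-\tilde F_x\cdot iz_x-\tilde F\cdot iQ_MF(u)\big)+\kappa_M'*(\tilde F\cdot iz_x).
\]
We have $\kappa_M*|\chi|\lesssim\omega^2$ and $|\kappa_M'|\lesssim M\kappa_M$. Taylor's formula and Lemma \ref{lem:point}(c) show that
\[
 \int\omega^2|\sigma|\lesssim M^2\int\omega\big(W|z|^2+B|z|^p\big)\lesssim Z.
\]
For the other terms, note that each of
\begin{gather*}
 \|z_x\|_{\omega W},\quad M^{-1}\|Q_{M/8}U_{xx}\|_{\omega W},\quad\|\tilde F_x\|_{\omega/W},\quad M\|\tilde F\|_{\omega/W},\\
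 M\|Q_MF(u)\|_{\omega/W},\quad M\|Q_{M/8}P_MF(u)\|_{\omega/W}
\end{gather*}
is $\lesssim Z^{1/2}$. We apply Cauchy--Schwarz, using $\omega^2\le\omega$ if exactly one factor contains $F$, and $\omega^2\lesssim M^2\omega/W$ if both do. The result is $\int|\chi||\rho_t+\cJ_x|\,dx\lesssim Z$, and Lemma \ref{lem:tame} completes the proof.
\end{proof}

By \eqref{eq:rho}, the low frequency energy moves with speed $O(M)$. A wave of much higher frequency crosses it transversally.

\begin{lemma}\label{lem:inter}
There is a dyadic $\delta=\delta(p,\Lambda)\le1$ with the following property. Let $8\lambda\le\delta N\le8R$. Let $\psi\in C(I,H^1_\ul)$ have spectrum in $|\xi|\ge N$ and solve $i\psi_t+\psi_{xx}=h\in C(I,L^2_\ul)$. If
\begin{equation}\label{eq:psi}
 \sup_I\sum_{N'\ge N}N'\|\Delta_{N'}\psi\|_\omega^2\lesssim\frac RN,\qquad\int_I\|\psi_x\|_\omega^2\,dt\lesssim TR,
\end{equation}
then
\[
 \int_I\!\int_{-R}^RB_N^{p+1}|\psi_x|^2\lesssim\frac RN(1+y)S(N,R)+R\int_I\!\int\omega|h|\big(|\psi_x|+N|\psi|\big).
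\]
\end{lemma}

\begin{proof}
Let $M=\delta N$ and $\chi=\varphi(x/R)$, and take $\rho,\cJ,\rho_+$ from Lemma \ref{lem:energy}. Put
\[
 \mathfrak m=\kappa_M*\imag(\bar\psi\psi_x),\qquad\mathfrak d=\kappa_M*|\psi_x|^2,\qquad\mathfrak s=2\mathfrak d-\tfrac12\kappa_M''*|\psi|^2.
\]
The local momentum identity, which extends to our regularity by mollification, gives
\[
 \mathfrak m_t+\mathfrak s_x=2\kappa_M*(h\cdot\psi_x)-\kappa_M'*(h\cdot\psi).
\]
The weight $\kappa_M(x-\cdot)$ is $N$-moderate uniformly in $\delta\le1$, so $\kappa_M*|\psi|^2\le CN^{-2}\mathfrak d$. Hence $|\mathfrak m|\le CN^{-1}\mathfrak d$ and $|\mathfrak s-2\mathfrak d|\le C\delta^2\mathfrak d$. By \eqref{eq:rho} we also have $|\cJ\mathfrak m|\le C\delta\rho_+\mathfrak d$ on the support of $\chi$. None of these constants depends on $\delta$. We fix $\delta$ so small that $\mathfrak d\le\mathfrak s\le3\mathfrak d$ and
\begin{equation}\label{eq:pos}
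 \rho\mathfrak s-\cJ\mathfrak m\ge\tfrac c2B_M^{p+1}\mathfrak d-3CA_M^{p+1}\mathfrak d\qquad\text{on the support of }\chi.
\end{equation}
From here on $M\sim N$.

Let $\Sigma_1=(\chi\rho)_t+(\chi\cJ)_x$, $\Sigma_2=(\chi\mathfrak m)_t+(\chi\mathfrak s)_x$ and $a(t,x)=\int_x^\infty\chi\mathfrak m\,dx'$. Then
\begin{equation}\label{eq:divcurl}
 \frac d{dt}\int\chi\rho\,a\,dx=\int\chi^2(\rho\mathfrak s-\cJ\mathfrak m)\,dx+\int\Sigma_1a\,dx+\int\chi\rho\int_x^\infty\Sigma_2\,dx'dx.
\end{equation}
To bound $a$, write $a(t,x)=\int b\imag(\bar\psi\psi_x)$ with $b=\kappa_M*(\chi1_{(x,\infty)})$. We have $0\le b\lesssim\omega$, and $b$ has spectrum in $|\xi|\le N/2$. If we insert $\psi=\sum_{N'\ge N}\Delta_{N'}\psi$ in both factors, only comparable frequencies contribute. So $|a|\lesssim R/N$ by \eqref{eq:psi}. Again by \eqref{eq:psi},
\[
 \|\Sigma_2\|_{L^1(I\times\R)}\lesssim T+\int_I\!\int\omega|h|\big(|\psi_x|+N|\psi|\big),\qquad\int_I\!\int\chi^2A_M^{p+1}\mathfrak d\lesssim T\frac RNS(N,R).
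\]
We integrate \eqref{eq:divcurl} over $I$ and use \eqref{eq:pos}, \eqref{eq:source} and $\int\chi|\rho|\lesssim R\lesssim S(N,R)$. This bounds $\int_I\int\chi^2B_M^{p+1}\mathfrak d$ by the right-hand side of the claim. Finally, $\kappa_M*(\chi^2B_M^{p+1})\gtrsim B_N^{p+1}$ on $[-R,R]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}]
\emph{Step 1: $y$ is small.} Let $1\le N\le R$. If $\delta N<8\lambda$, then Lemma \ref{lem:point}(b) and \eqref{eq:basic} give $\int_I\int_{-R}^RW_N|Q_Nu_x|^2\lesssim TS(N,R)$. Otherwise we apply Lemma \ref{lem:inter} to $\psi=Q_Nu$ and $h=Q_NF(u)$. Condition \eqref{eq:psi} follows from \eqref{eq:basic}, and $\int\omega|h|(|\psi_x|+N|\psi|)\,dx\lesssim N^{-1}Z_N$. By Lemma \ref{lem:tame},
\[
 \int_I\!\int_{-R}^RB_N^{p+1}|Q_Nu_x|^2\lesssim\frac RN(1+y)S(N,R).
\]
The weight here has two more powers of $B_N$ than $W_N$. Comparing $B_N^2$ with $T^{-\frac2{p+1}}R/N$, we find
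\[
 W_N\le T^{-\frac{p-1}{p+1}}\Big(\frac RN\Big)^\gamma+T^{\frac2{p+1}}\frac NRB_N^{p+1}.
\]
Since $\int_I\|Q_Nu_x\|^2_\omega\,dt\lesssim TR$, both cases together give $y\lesssim T^{\frac2{p+1}}(1+y)$. As $y$ is finite, we conclude for $T$ small in terms of $p$ and $\Lambda$ that
\begin{equation}\label{eq:y}
 y\lesssim T^{\frac2{p+1}}.
\end{equation}

\emph{Step 2: closing the continuity argument.} In this step $C$ depends only on $p$, and $C(L)$ only on $p$ and $L$. Let $M=8R$ and $\beta(t)=\sum_{N\ge M}N\|\Delta_Nu\|^2_\omega$. Then $\beta(0)\le CL$ by \eqref{eq:hyp}. The local mass identity gives
\[
 \Big|\frac d{dt}\|\Delta_Nu\|^2_\omega\Big|\le C\int\omega|\Delta_Nu|\big(R^{-1}|\Delta_Nu_x|+|\Delta_NF(u)|\big).
\]
We multiply by $N$ and sum, using Lemma \ref{lem:weight} with the weights $\omega$, $\omega W_M$ and $\omega/W_M$:
\[
 |\beta(t)-\beta(0)|\lesssim\frac1R\int_I\|u_x\|_\omega^2+Z_M\,dt\lesssim T+y.
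\]
So $\beta\le CL+1$ on $I$ if $T$ is small in terms of $p$ and $\Lambda$. By Bernstein's inequality, $z=Q_Mu$ satisfies $\|\omega z\|_{L^{p+1}}\le C\beta^{1/2}\le C(L)$.

Now use Lemma \ref{lem:energy} with $\chi=\omega^{p+1}$. By \eqref{eq:hyp} we have $\int\chi\rho(0)\le CLR$. By \eqref{eq:source} and \eqref{eq:y}, $\int\chi\rho(t)\le CLR+R$ on $I$ if $T$ is small. Since $\kappa_M*\chi\sim\chi$ with constants depending only on $p$, \eqref{eq:young} yields
\[
 \int\chi\big(|U_x|^2+|U|^{p+1}+|z|^{p+1}\big)\le C(L)R.
\]
Moreover $\sum_{2\le N<M}N^2\|\Delta_Nu\|^2_\chi\le C\|U_x\|_\chi^2$, and the frequencies $N\ge M$ contribute at most $C\beta$ to $\cN$. Thus $\cN\le C(L)$ on $I$, with a constant independent of $\Lambda$. We fix $\Lambda=\Lambda(p,L)$ larger than this constant and than the bound for $\cN(0)$, and then $T_L$ small enough for the steps above. By continuity, \eqref{eq:boot} and all its consequences hold on $I=[0,T]$.

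\emph{Step 3: conclusion.} Let $R=R_0$. Claim (i) follows from \eqref{eq:Lq} and $|P_1u|\lesssim A_1$. For (ii) let $K_L=8/\delta$, $N=K_LR$, $\psi=Q_N\zeta$ and $h=Q_N(h_1+h_2)$. Then $\|\psi_x\|_{1/\omega}\lesssim R^{1/2}$ and $\|h\|_{L^2}\lesssim R^{-1/2}$. So \eqref{eq:psi} holds, and Lemma \ref{lem:inter} gives $\int_I\int_{-R}^RW_N|\psi_x|^2\lesssim R$. For $|x|>R$ we have $|\psi_x|=|P_N\zeta_x|\lesssim_k(N|x|)^{-k}$ for every $k$, while $W_N\lesssim N^2/\omega$. Hence
\begin{equation}\label{eq:psiW}
 \int_I\|\psi_x\|^2_{W_N/\omega}\,dt\lesssim R.
\end{equation}
With $U=P_Nu$ and $z=Q_Nu$,
\[
 \int F(u)_x\cdot i\psi_x=\int\big(Q_{N/8}F(U)_x+(F'(u)-F'(U))U_x+F'(u)z_x\big)\cdot i\psi_x.
\]
Since $|U_x|\lesssim NA_N$, the last two summands in the bracket are bounded by a multiple of
\[
 NW_N|z|+NA_N|z|^{p-1}+W_N|z_x|+|z|^{p-1}|z_x|.
\]
By Lemma \ref{lem:point}(c), the first three of these terms are $\lesssim Z_N^{1/2}$ in the norm $\|\cdot\|_{\omega/W_N}$, and so is $Q_{N/8}F(U)_x$. By \eqref{eq:psiW}, Lemma \ref{lem:tame} and \eqref{eq:y}, their contribution to (ii) is $\lesssim T^{\frac1{p+1}}R$.

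For the last term let $X(t)=R^{-1/2}\|u_x\|_{\omega^{1/2}}$, so that $\int_IX^2dt\lesssim T$. For $N'>N$ we have the two bounds
\[
 |\Delta_{N'}u|\lesssim\langle x/R\rangle^{1/2},\qquad|\Delta_{N'}u|\lesssim\omega^{-1/4}(R/N')^{1/2}X.
\]
We take their geometric mean, with exponent $\frac1{2p-2}$ on the second, and sum over $N'$. This gives $|z|^{p-1}\lesssim\omega^{-1/4}X^{1/2}$, and therefore
\[
 \int_I\!\int|z|^{p-1}|z_x||\psi_x|\lesssim\int_IX^{1/2}\|z_x\|_{\omega^{1/2}}\|\psi_x\|_{1/\omega}\,dt\lesssim R\int_IX^{3/2}dt\lesssim TR.\qedhere
\]
\end{proof}

\section{Global solutions on the line}\label{sec:glob}

We come to the main theorem.

\begin{theorem}\label{thm:main}
Let $p>3/2$, $v_0\in H^1(\R)$ and $w_0\in H^{s_p}(\T)$. Then \eqref{eq:NLSv} has a unique solution $v\in C(\R,H^1(\R))$. On bounded time intervals it depends continuously on $(v_0,w_0)$. Moreover:
\begin{itemize}
\item If $p\ge2$, so that $s_p=1$, there is $C=C(p,\|w_0\|_{H^1(\T)})$ such that
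\[
 \E(v(t))\le Ce^{C|t|}\,\E(v_0)\qquad\text{for all }t\in\R.
\]
\item If $3/2<p<2$, then $\E(v(t))\le C(p,T,\|w_0\|_{H^{s_p}(\T)})\,\E(v_0)$ for $|t|\le T$.
\end{itemize}
\end{theorem}

In this section implicit constants depend on $p$ and $\sup_t\|w(t)\|_{H^{s_p}}$. For $p\ge2$ the supremum is taken over $\R$, and for $p<2$ over the bounded time interval under consideration. In both cases Theorem \ref{thm:per} bounds it.

We use a variant of the Hamiltonian of \cite{KK} which keeps only the potential energy of large values of $u=v+w$. Let $b=2+2\sup|w|$ and
\[
 G_1(z)=(1-\varphi(|z|/b))G(z),\qquad F_1=\nabla G_1,\qquad F_0=F-F_1.
\]
Since $F_1(w)=0$, equation \eqref{eq:NLSv} reads
\[
 iv_t+v_{xx}=f+g,\qquad f=F_1(u),\qquad g=F_0(u)-F_0(w).
\]
If $|u|\ge b$, then $|v|\ge|u|/2\ge1$. The function $F_0$ has compact support, and $F_0'$ is Lipschitz if $p\ge2$. If $p<2$, then $|F_0'(u)-F_0'(w)|\lesssim|w|^{p-2}|v|$. Arguing as for \eqref{eq:cell}, we get
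\begin{equation}\label{eq:fg}
 |f|\lesssim|v|^p,\quad|f_x|\lesssim1_{\{|v|\ge1\}}|v|^{p-1}(|v_x|+|w_x|),\quad\|g\|_{H^1(k,k+1)}\lesssim\|v\|_{H^1(k,k+1)}.
\end{equation}

\begin{lemma}\label{lem:H}
Let $v\in C([0,T],H^1(\R))$ solve \eqref{eq:NLSv}, and let $H=\frac12\|v\|_{H^1}^2+\int G_1(u)\,dx$. Then $H\sim\E(v)$ and
\[
 \frac{dH}{dt}=-\int f_x\cdot iw_x\,dx+O(H).
\]
\end{lemma}

\begin{proof}
The first claim follows from $G_1(u)\lesssim|v|^{p+1}\lesssim G_1(u)+|v|^2$. Differentiating $e^{-it\partial_x^2}v$ in $H^1$, as in \cite{KK}, we get
\[
 \frac d{dt}\frac12\|v\|^2_{H^1}=-\int v\cdot i(f+g)+v_x\cdot i(f_x+g_x)\,dx.
\]
Since $v(t,x)\to0$ as $|x|\to\infty$ uniformly in $t$, the functions $f$ and $G_1(u)$ are supported in a fixed bounded interval. There $u$ is continuous in $H^1$ and continuously differentiable in $H^{-1}$, so the chain rule applies. As $f$ is a real multiple of $u$,
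\[
 \frac d{dt}\int G_1(u)=\int f\cdot\big(iu_{xx}-iF(u)\big)=-\int f_x\cdot iv_x-\int f_x\cdot iw_x.
\]
In the sum, $v_x\cdot if_x+f_x\cdot iv_x=0$. The terms $v\cdot i(f+g)$ and $v_x\cdot ig_x$ contribute $O(H)$ by \eqref{eq:fg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:loc} it suffices to prove the bounds on the interval of existence. If $p<2$, then $|f_x|\lesssim|v||v_x|+|v|^2|w_x|$. Since $\|vw_x\|_{L^2}\lesssim\|v\|_{H^1}$, Lemma \ref{lem:H} gives $|H'|\lesssim H$, and we are done.

Let $p\ge2$. We will choose first $L\ge1$ large and then $T_1>0$ small, both independently of $v$. Constants that depend on $L$ are denoted by $C_L$. Let $v$ be a solution on $[0,T]$ with $T\le T_1$, and let $H_*=\sup_{[0,T]}H$. With $e_v=|v|^2+|v_x|^2+|v|^{p+1}$, define the measure
\[
 d\mu=\Big(e_v(0,x)+e_v(T,x)+\frac1T\int_0^Te_v(t,x)\,dt\Big)dx,\qquad\mu(\R)\lesssim H_*.
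\]
Let $\Omega$ be the union of all bounded open intervals $J$ with $\mu(J)>L|J|$. The Hardy--Littlewood maximal inequality gives $|\Omega|\lesssim H_*/L$. With $d(x)=\operatorname{dist}(x,\R\setminus\Omega)$ we have
\begin{equation}\label{eq:mu}
 \mu((x-R,x+R))\le2LR\qquad\text{for }R>d(x).
\end{equation}

We use a Whitney decomposition stopped at length one. Among the dyadic intervals $J$ with $|J|\ge1$ whose concentric triple $3J$ lies in $\Omega$, call the maximal ones \emph{heavy}. Call a dyadic interval of length one \emph{light} if it is not contained in a heavy interval. The heavy and light intervals partition $\R$. On each of them $d\le4|J|$, and $1+d\sim|J|$ on $2J$. Hence the intervals $2J$ have bounded overlap, and there is a smooth partition of unity $\sum\phi_J=1$ with $\phi_J$ supported in $2J$ and $|\phi_J^{(k)}|\lesssim_k|J|^{-k}$. Thus
\[
 \int_0^T\!\!\int f_x\cdot iw_x=\sum_J\mathcal B_J,\qquad\mathcal B_J=\int_0^T\!\!\int f_x\cdot i(\phi_Jw)_x,
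\]
and only finitely many terms are nonzero. Fix $J$, translate its center to the origin and let $R=8|J|$. By \eqref{eq:mu} and the bound on $\|w\|_{H^1_\ul}$, the solution $u$ satisfies \eqref{eq:hyp} with $R_0=R$ and with $CL$ in place of $L$. So Proposition \ref{prop:high} applies if $T_1\le T_{CL}$.

Suppose that $J$ is light, so that $R=8$. By Proposition \ref{prop:high}(i),
\[
 \|v\|^p_{L^\infty(2J)}\lesssim\|v\|^{p-1}_{L^{2p-2}(2J)}\|v\|_{H^1(2J)}\le C_L\|v\|_{H^1(2J)}.
\]
By \eqref{eq:fg} we have $|f_x|\lesssim|v|^p|v_x|+|v|^{2p}|w_x|$. Therefore
\begin{equation}\label{eq:light}
 |\mathcal B_J|\le C_L\int_0^T\|v\|^2_{H^1(2J)}\,dt\le C_LT\mu(2J).
\end{equation}

Suppose that $J$ is heavy. The functions
\[
 \zeta=\phi_Jw,\qquad h_1=\phi_JF(w),\qquad h_2=2\phi_J'w_x+\phi_J''w
\]
satisfy the assumptions of Proposition \ref{prop:high}(ii) up to a constant factor. Let $N=K_{CL}R$ and $\omega=\langle x/R\rangle^{-4p}$. By \eqref{eq:mu} and Lemma \ref{lem:weight},
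\begin{gather*}
 \int\omega\,d\mu\lesssim LR,\qquad\|P_N\zeta_x\|_{1/\omega}+\|Q_N\zeta_x\|_{1/\omega}\lesssim R^{1/2},\\
 \|P_N(h_1+h_2)_x\|_{1/\omega}\le C_LR^{1/2},
\end{gather*}
where the constants in the first line do not depend on $L$. Since $f=F(u)-F_0(u)$ and $|F_0(u)_x|\lesssim|u_x|$, Proposition \ref{prop:high}(ii) gives
\[
 \Big|\int_0^T\!\!\int f_x\cdot iQ_N\zeta_x\Big|\le C_LT^{\frac1{p+1}}R+C_LTR.
\]
For the low frequencies, the equations for $v$ and $\zeta$ and the unitarity of the free flow give
\[
 \frac d{dt}\int v_x\cdot P_N\zeta_x=\int(f_x+g_x)\cdot iP_N\zeta_x-\int v_x\cdot iP_N(h_1+h_2)_x.
\]
We integrate over $[0,T]$. The boundary terms are $\lesssim(LR)^{1/2}R^{1/2}$, because $\mu$ contains the energy densities at the times $0$ and $T$. By \eqref{eq:fg}, the terms with $g$ and $h_1+h_2$ are at most $C_LTR$. Altogether
\begin{equation}\label{eq:heavy}
 |\mathcal B_J|\le\big(CL^{1/2}+C_LT^{\frac1{p+1}}\big)|J|.
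\end{equation}

The heavy intervals are disjoint subsets of $\Omega$, so their total length is $\lesssim H_*/L$. Summing \eqref{eq:light} and \eqref{eq:heavy}, we obtain from Lemma \ref{lem:H}
\[
 H(T)\le H(0)+\big(CL^{-1/2}+C_LT^{\frac1{p+1}}\big)\sup_{[0,T]}H.
\]
Choose $L$ and then $T_1$ so that the bracket is at most $\frac12$ for all $T\le T_1$. Then $H(t)\le2H(0)$ for all $t\le T_1$ in the interval of existence. The time $T_1$ depends only on $p$ and $\sup_t\|w(t)\|_{H^1}$. Iteration gives $H(t)\le2^{1+t/T_1}H(0)$, which is the claim.
\end{proof}

For $p\ge2$ the proof of the bound used only that $w$ is a solution in $C(\R,H^1_\ul)$. So $H^1(\R)$ perturbations of any such solution exist globally, and they obey an exponential bound as in \eqref{eq:main} if $\|w(t)\|_{H^1_\ul}$ is bounded.

\section{Illposedness below the threshold}\label{sec:ill}

\begin{theorem}\label{thm:ill}
Let $p>1$, $s<s_p$ and $0<\eta<1$. There are $v_0\in C_c^\infty(\R)$ and a smooth solution $w$ of \eqref{eq:NLSw} on $[0,1]$ with
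\[
 \|v_0\|_{H^1(\R)}+\|w_0\|_{H^s(\T)}\le2\eta
\]
such that \eqref{eq:NLSv} has no solution of norm at most $1/\eta$ in $C([0,\eta],H^1(\R))$. In particular, \eqref{eq:NLS} is not locally wellposed in $H^1(\R)+H^s(\T)$.
\end{theorem}

The reason is that a long, flat perturbation shifts the phase of a high frequency of the background along its whole length. We first transfer differences of periodic solutions to the line.

\begin{lemma}\label{lem:transfer}
Let $p>1$ and $\eta>0$. Let $w^n$ and $w^n+d^n$ be solutions of the periodic equation which are bounded in $C([0,T],H^1(\T))$, with $0<\delta_n=\|d^n(0)\|_{H^1(\T)}\to0$. Put $\ell_n=\lfloor\eta^2\delta_n^{-2}\rfloor$. There are $\chi_n\in C_c^\infty(\R)$ such that $v_0^n=\chi_nd^n(0)$ satisfies $\|v_0^n\|_{H^1(\R)}\to\eta$ and has the following property. If $v^n$ solves \eqref{eq:NLSv} with data $v_0^n$ and background $w^n$, and $(v^n)$ is bounded in $C([0,T],H^1(\R))$, then
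\[
 \|v^n(T)-d^n(T)\|_{L^2(0,\ell_n)}\to0.
\]
\end{lemma}

\begin{proof}
We omit the index $n$. Let $\chi=1$ on $[0,\ell]$, with support in $[-\ell^{1/2},\ell+\ell^{1/2}]$ and $|\chi^{(j)}|\lesssim\ell^{-j/2}$. Then $\|v_0\|^2_{H^1}=(\ell+O(\ell^{1/2}))\delta^2\to\eta^2$. Gronwall's lemma gives $\|d(t)\|_{L^2(\T)}\lesssim\delta$. The function $\chi d$ solves \eqref{eq:NLSv} up to an error which is $O(|d|+\ell^{-1/2}|d_x|)$ and is supported in two intervals of length $\ell^{1/2}$. The $L^2$ norm of the error is $\lesssim\ell^{1/4}\delta+\ell^{-1/4}\to0$. Since $v$, $d$ and $w$ are uniformly bounded, Gronwall's lemma shows $\|v-\chi d\|_{L^2(\R)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
We use data with two Fourier modes, as Christ, Colliander and Tao did for the periodic problem \cite{CCT}. Choose $\sigma$ with $\max(s,0)<\sigma<s_p$, and $0<\beta<\sigma$ with
\[
 \nu:=1-\sigma-\beta(p-2)>0.
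\]
For $p\ge2$ any small $\beta$ will do, and for $p<2$ any $\beta$ close to $\sigma$. Let $k\in2\pi\mathbb N$ be large, $\varepsilon=k^{-\sigma}$ and $a_0=k^{-\beta}$. For $a\in[a_0,2a_0]$ let $w^a$ be the solution with data $a+\varepsilon e^{ikx}$. These data tend to zero in $H^s(\T)$ as $k\to\infty$.

Write $b=a^{p-1}$, $\theta=\varepsilon/a$ and $w^a=ae^{-ibt}(1+\zeta)$. Then
\[
 i\zeta_t+\zeta_{xx}=\gamma b(\zeta+\bar\zeta)+b\,\mathcal R(\zeta),\qquad\zeta(0)=\theta e^{ikx},
\]
where $\mathcal R$ is a power series in $\zeta,\bar\zeta$ which converges near zero and starts with quadratic terms. For large $k$ both $b$ and $\theta$ are small. A contraction argument in the algebra of absolutely convergent Fourier series gives a solution on $[0,1]$ of norm $O(\theta)$. By persistence of regularity it is smooth, and for fixed $k$ it is bounded in $H^1(\T)$ uniformly in $a$.

Let $\tau=k^2+\gamma b$ and $c_\pm(t)=e^{i\tau t}\hat\zeta(t,\pm k)$. Then $|c_-|+|c_-'|\lesssim\theta$ and
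\[
 ic_+'=\gamma be^{2i\tau t}\,\overline{c_-}+O(b\theta^2).
\]
An integration by parts in time gives $c_+=\theta+O(b\theta(\theta+k^{-2}))$, that is,
\[
 \widehat{w^a}(t,k)=\varepsilon e^{-ik^2t}\Big(e^{-i(\gamma+1)bt}+O\big(b(\theta+k^{-2})\big)\Big).
\]
For large $k$ we deduce $|\widehat{w^{2a_0}}(\eta,k)-\widehat{w^{a_0}}(\eta,k)|\ge c\eta\varepsilon a_0^{p-1}$, with $c=c(p)>0$.

Fix such a $k$ and divide $[a_0,2a_0]$ into $n$ intervals of length $\delta_n=a_0/n$. For one of them, say $[a_n,a_n+\delta_n]$, the difference $d^n=w^{a_n+\delta_n}-w^{a_n}$ satisfies
\[
 d^n(0)=\delta_n,\qquad|\widehat{d^n}(\eta,k)|\ge c\eta\varepsilon a_0^{p-2}\delta_n.
\]
Take $v_0^n$ from Lemma \ref{lem:transfer} with $w^n=w^{a_n}$ and $T=\eta$. If the theorem were false, then for large $n$ there would be solutions $v^n$ of norm at most $1/\eta$. The lemma would give
\[
 \liminf_{n\to\infty}\ \ell_n^{-1/2}\Big|\int_0^{\ell_n}v^n(\eta,x)e^{-ikx}\,dx\Big|\ge c\eta^2\varepsilon a_0^{p-2}.
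\]
After an integration by parts, the integral is at most $k^{-1}(\ell_n^{1/2}\|v^n_x\|_{L^2}+2\|v^n\|_{L^\infty})$ in modulus. Hence $1/\eta\ge c\eta^2k\varepsilon a_0^{p-2}=c\eta^2k^\nu$, which is false for large $k$.
\end{proof}

We close with a comment on the rate in \eqref{eq:main}. Let $p\ge3$ be an odd integer, so that the periodic flow is smooth on $H^1(\T)$. Suppose that $\E(v(t))\le\Gamma(t)\E(v_0)$ for a fixed background $w$ and all $v_0$. Let $\dot w$ solve the linearization of \eqref{eq:NLSw} at $w$. Lemma \ref{lem:transfer} with $d^n(0)=\dot w(0)/n$ gives $\|\dot w(t)\|^2_{L^2(\T)}\lesssim\Gamma(t)\|\dot w(0)\|^2_{H^1(\T)}$. So the exponential factor is necessary whenever the linearized periodic equation has an exponentially growing solution. For linearly unstable solutions of the quintic equation on the circle, see \cite{Nguyen}.

\end{document}
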